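\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sd}{\mathcal{S}^{\downarrow}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathrm{I}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{Scaling limits of Markov branching trees:\\ classification of the limits and a criterion for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haas and Miermont proved that Markov branching trees converge to self-similar fragmentation trees when their splitting distributions satisfy a regular variation hypothesis. We prove a converse that makes no assumption on the splitting distributions or on the normalization: every Gromov--Hausdorff--Prokhorov scaling limit with a nonatomic mass measure is a self-similar fragmentation tree, possibly with erosion.

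For regularly varying normalizations of positive index, we replace their hypothesis by a necessary and sufficient condition. The rescaled mean height of a leaf must converge, and so must the law of the first split of $k$ random leaves, for every $k$. For binary trees, and for binary limits, it is enough that the rescaled height of one random leaf converges in law. In particular, convergence to the Brownian tree is equivalent to a Rayleigh limit for this height.
\end{abstract}

\section{Introduction and main results}

This paper determines which continuum trees are scaling limits of Markov branching trees, and when such a limit exists. We begin with an informal account of the results.

A Markov branching tree $T_n$ records the successive divisions of a group of $n$ balls. A group of $m$ balls is divided according to a law $q_m$ on the partitions of $m$, independently of everything else. Versions of this model were introduced in \cite{Ald96,BDMS,HMPW}. Let $\bar q_n$ be the law of $\lambda/n$ when $\lambda$ has law $q_n$. The main theorem of Haas and Miermont \cite[Theorem 5]{HM12} assumes the weak convergence
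\begin{equation}\tag{H}
a_n(1-s_1)\,\bar q_n(\dd\bs)\longrightarrow(1-s_1)\,\nu(\dd\bs),
\end{equation}
where $(a_n)$ is regularly varying with index $\gamma>0$ and $\nu$ is a conservative dislocation measure. It concludes that $T_n/a_n$ converges to the self-similar fragmentation tree with parameters $\gamma$ and $\nu$.

Hypothesis (H) is far from necessary. The tree only feels averages of the laws $q_m$ over many sizes $m$, so it may converge even though $q_m$ oscillates. Once (H) is dropped, it is not clear that the limit has to be self-similar, or that $a_n$ has to grow like a power of $n$. Theorem~\ref{thm:class} shows that both properties follow from convergence alone, as soon as the limiting measure has no atom. Theorem~\ref{thm:crit} gives the exact condition for convergence under a regularly varying normalization. Theorem~\ref{thm:one} shows that in the binary case this condition can be tested on a single leaf.

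The theorem of \cite{HM12} has been extended to other notions of size \cite{Riz}, to several types \cite{HS} and to sizes that may increase \cite{Dad}. The most general invariance principles known to us are those of Bertoin, Curien and Riera \cite{BCR} for Galton--Watson trees with integer types. Their limits include the general fragmentation trees of Stephenson \cite{Ste}. These works give sufficient conditions on the one-step laws. For regenerative growth processes, Pitman, Rizzolo and Winkel \cite{PRW} found necessary and sufficient conditions under which the results of \cite{HM12} can be applied; this characterizes their hypothesis rather than convergence itself. To our knowledge, no converse to \cite{HM12} was available. Our model for such a converse is Lamperti's identification of the possible limits of rescaled processes \cite{Lam62,Lam67}; see also \cite{Wei} for a characterization of L\'evy trees by a branching property.

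Several of our tools are borrowed. The use of random samples and of leaf-tightness is due to Aldous \cite{Ald93}, and the classification of self-similar fragmentations is due to Bertoin \cite{Ber02,Ber06}. Our moment recursion is a form of Kac's formula, as used for exponential functionals in \cite{CPY}; compare \cite{HM11}. Our height estimate is a discrete analogue of the exponential bound on extinction times in \cite{Haas03}. That a binary dislocation measure can be read from the tagged fragment was used in \cite{Ber02}.

The remainder of this section sets up the notation and states the results. We write $[k]=\{1,\ldots,k\}$, and $\ind_A$ for the indicator of $A$.

\subsection{Markov branching trees}

Let $\mathcal P_n$ be the set of partitions of the integer $n$, with an extra element $\varnothing$ added to $\mathcal P_1$. Throughout, $q=(q_n,n\geq1)$ is a sequence of probability measures on these sets such that $q_n((n))<1$ for every $n$. This is our only standing assumption.

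Start from one individual of size $n$. Each individual of size $m$ independently draws $\lambda$ from $q_m$ and has one child of size $\lambda_i$ for each part of $\lambda$, or no child if $\lambda=\varnothing$. The family tree $T_n$ is finite and has $n$ leaves, and the size of a vertex is the number of leaves that descend from it. We endow $T_n$ with the graph distance and the uniform probability measure on its leaves. We write $T_n/a$ for this space with distances divided by $a$. Trees indexed by their number of vertices are treated in Section~\ref{sec:vertices}.

\subsection{Measured trees and their samples}

We use the rooted Gromov--Hausdorff (GH) and Gromov--Hausdorff--Prokhorov (GHP) topologies, as defined in \cite[Section 1.3]{HM12}. Let $\TT$ be a random compact rooted tree, discrete or real, with a probability measure $\mu$. We write $\hgt(x)$ for the distance from $x$ to the root, $\hgt(\TT)$ for its maximum, and $x\wedge y$ for the highest common ancestor of $x$ and $y$. Given $\TT$, let $L_1,L_2,\ldots$ be i.i.d.\ with law $\mu$, and set
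\[
H_{ij}=\hgt(L_i\wedge L_j),\qquad D^k=\min_{i,j\leq k}H_{ij}.
\]
Thus $D^1=H_{11}$ is the height of a random point. The \emph{partition process} of $\TT$ is $(\Pi(t),t\geq0)$, where $\Pi(t)$ is the partition of $\N$ in which $i\neq j$ share a block if and only if $H_{ij}>t$. The \emph{first split} $\Gamma^k$ is the restriction of $\Pi(D^k)$ to $[k]$. It describes how $L_1,\ldots,L_k$ are separated at their highest common ancestor.

We call $\TT$ \emph{spanned} if the ancestral lines of $L_1,L_2,\ldots$ are a.s.\ dense in $\TT$. For a real tree, this means that for every $t$, each connected component of $\{x:\hgt(x)>t\}$ has positive mass.

For the unscaled tree $T_n$, these objects are denoted by $H^n=(H^n_{ij})$, $D^k_n$, $\Pi^n$ and $\Gamma^k_n$. We also let $h_n=\E[H^n_{11}]$ be the mean height of a leaf.

\subsection{Self-similar fragmentations and their trees}\label{sec:frag}

Let $\sd$ be the compact space of nonincreasing nonnegative sequences with sum at most $1$, and write $\one=(1,0,\ldots)$ and $\zero=(0,0,\ldots)$. A \emph{splitting pair} $(c,\nu)$ consists of an erosion rate $c\geq0$ and a measure $\nu$ on $\sd$, not both zero, such that $\nu(\{\one\})=0$ and $\int(1-s_1)\nu(\dd\bs)<\infty$. We call it:
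\begin{itemize}
\item \emph{conservative} if $c=0$ and $\nu(\sum_i s_i<1)=0$;
\item \emph{binary} if $\nu(s_1+s_2<1)=0$;
\item \emph{lattice} if $c=0$ and there is $r\in(0,1)$ such that, $\nu$-a.e., all the $s_i$ lie in $\{0,r,r^2,\ldots\}$.
\end{itemize}
Let $\rho_\bs$ be Kingman's paintbox law, and let $\epsilon_i$ be the partition $\{\{i\},\N\setminus\{i\}\}$. Set
\[
\kappa=c\sum_{i\geq1}\delta_{\epsilon_i}+\int\rho_\bs\,\nu(\dd\bs),
\qquad
\Phi(y)=cy+\int\Big(1-\sum_i s_i^y\Big)\nu(\dd\bs),\quad y\geq1.
\]
If $\pi$ is a partition of $[k]$, then $\kappa(\pi)$ and $\rho_\bs(\pi)$ denote the masses of the set of partitions whose restriction to $[k]$ is $\pi$. The sum of $\kappa(\pi)$ over nontrivial $\pi$, meaning those with at least two blocks, is $\Phi(k)$.

Consider an exchangeable c\`adl\`ag process $\Pi$ of partitions of $\N$, started from the trivial partition. Assume that a.s.\ every block $B$ has an asymptotic frequency $|B|$ at all times, and that the frequency of the block containing a given integer is right-continuous. We say that $\Pi$ is a \emph{self-similar fragmentation with index} $-\gamma$ if the following holds for every $t$. Given $(\Pi(u),u\leq t)$, the restrictions of $\Pi(t+\cdot)$ to the infinite blocks $B$ of $\Pi(t)$ are independent, and are distributed as the restrictions of $\Pi(|B|^{-\gamma}\,\cdot\,)$.

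We use two published results.

\medskip\noindent\emph{Bertoin's theorem} \cite{Ber02}, \cite[Chapter 3]{Ber06}. For a given index, the laws of nonconstant self-similar fragmentations are in bijection with splitting pairs. When $\gamma=0$, each block is split at rate $\kappa$, and the restrictions to $[k]$ are Markov chains. The frequency of the block containing $1$ is then $e^{-\xi}$, where $\xi$ is a possibly killed subordinator with Laplace exponent $\Phi(1+\cdot)$. The case of general $\gamma$ is obtained by letting each block $B$ run at speed $|B|^{-\gamma}$.

\medskip\noindent\emph{Stephenson's theorem} \cite[Theorem 3.1]{Ste}, extending \cite{HM04}. For every $\gamma>0$ and every splitting pair, there is a spanned compact real tree $\TT_{\gamma,c,\nu}$ whose partition process is the fragmentation with index $-\gamma$ and pair $(c,\nu)$.

\medskip
The limits in \cite{HM12} are the trees $\TT_{\gamma,0,\nu}$ with a conservative pair. The time change does not affect $\Gamma^k$, and it gives $H_{11}=\int_0^\infty e^{-\gamma\xi_u}\dd u$. Hence in $\TT_{\gamma,c,\nu}$, for $k\geq2$ and nontrivial $\pi$,
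\begin{equation}\label{eq:cont}
\PP(\Gamma^k=\pi)=\frac{\kappa(\pi)}{\Phi(k)},\qquad \E[H_{11}]=\frac1{\Phi(1+\gamma)}.
\end{equation}
Given $\gamma$, the first family of numbers determines $(c,\nu)$ up to a multiplicative constant, and the last number fixes this constant.

\subsection{Main results}

Our first theorem assumes nothing about the normalization.

\begin{theorem}\label{thm:class}
Let $(a_n)$ be any sequence of positive numbers. Assume that $T_n/a_n$ converges in distribution to $\TT$ for the GHP topology, and that the measure $\mu$ of $\TT$ is not almost surely a Dirac mass.
\begin{enumerate}
\item[(i)] The ratio $\log a_n/\log n$ has a limit $\gamma\in[0,\infty)$. The partition process of $\TT$ is a self-similar fragmentation with index $-\gamma$ and some splitting pair $(c,\nu)$.
\item[(ii)] If $\gamma>0$, then $\TT$ has the same law as $\TT_{\gamma,c,\nu}$.
\item[(iii)] If $\mu$ almost surely has no atom, then $\gamma>0$.
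\item[(iv)] If $(a_n)$ is nondecreasing and $(c,\nu)$ is not lattice, then $(a_n)$ is regularly varying with index $\gamma$.
\end{enumerate}
\end{theorem}

Every tree $\TT_{\gamma,c,\nu}$ does arise as a limit, by Proposition~\ref{prop:exist}. So the scaling limits with a nonatomic measure are exactly the fragmentation trees with a nonatomic measure.

In view of (iv), we now consider regularly varying normalizations. We introduce a condition on the mean and a condition on the shape.
\begin{enumerate}
\item[(M)] The ratio $h_n/a_n$ has a limit in $(0,\infty)$.
\item[(S)] For every $k\geq2$, the first split $\Gamma^k_n$ converges in distribution as $n\to\infty$.
\end{enumerate}

\begin{theorem}\label{thm:crit}
Let $(a_n)$ be regularly varying with index $\gamma>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T_n/a_n$ converges in distribution for the GH topology, to a limit that is not a.s.\ a point.
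\item[(b)] The same holds for the GHP topology.
\item[(c)] The finite-dimensional marginals of $H^n/a_n$ converge, to an array that is not a.s.\ zero.
\item[(d)] Conditions \textup{(M)} and \textup{(S)} hold.
\end{enumerate}
In this case the limit is $\TT_{\gamma,c,\nu}$, where $(c,\nu)$ is the unique splitting pair such that
\begin{equation}\label{eq:ident}
\PP(\Gamma^k_n=\pi)\longrightarrow\frac{\kappa(\pi)}{\Phi(k)},\qquad
\frac{h_n}{a_n}\longrightarrow\frac1{\Phi(1+\gamma)}
\end{equation}
for all $k\geq2$ and all nontrivial partitions $\pi$ of $[k]$. Moreover, $\sup_n\E[\exp(\theta\,\hgt(T_n)/a_n)]<\infty$ for some $\theta>0$.
\end{theorem}

Condition (d) is an averaged form of (H). Indeed, if $g(n,m)$ is the expected number of ancestors of $L_1$ with size $m$ in $T_n$, including $L_1$ itself, then
\[
h_n+1=\sum_{m=1}^n g(n,m),\qquad
\PP(\Gamma^k_n=\pi)=\sum_{m=2}^n g(n,m)\Big(\frac mn\Big)^{k-1}\int\rho_\bs(\pi)\,\bar q_m(\dd\bs)+O(n^{1-k}).
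\]
In the binary case, one leaf carries all the information.

\begin{theorem}\label{thm:one}
Let $(a_n)$ be regularly varying with index $\gamma>0$. Assume that $H^n_{11}/a_n$ converges in distribution to a variable $D$ that is not a.s.\ zero.
\begin{enumerate}
\item[(i)] Suppose that no vertex has more than two children or, more generally, that the probability that $\Gamma^3_n$ has three blocks tends to $0$. Then $T_n/a_n$ converges in distribution for the GHP topology to $\TT_{\gamma,c,\nu}$, for some binary pair $(c,\nu)$.
\item[(ii)] Suppose that $D$ is distributed as the height of a random point of $\TT_{\gamma,c,\nu}$, for some binary pair $(c,\nu)$. Then, with no condition on degrees, $T_n/a_n$ converges in distribution to $\TT_{\gamma,c,\nu}$ for the GHP topology.
\end{enumerate}
\end{theorem}

Some degenerate cases remain outside these statements. We do not classify the limits whose measure is a Dirac mass. When $\gamma=0$, Theorem~\ref{thm:class} describes the part of $\TT$ spanned by the support of $\mu$, but not its possible massless branches. Finally, the criterion of Theorem~\ref{thm:crit} is proved only for regularly varying normalizations.

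Section~\ref{sec:appl} contains applications and examples. After the preliminaries of Section~\ref{sec:prelim}, we prove Theorem~\ref{thm:class} in Section~\ref{sec:class}, and Theorems~\ref{thm:crit} and~\ref{thm:one} in Section~\ref{sec:crit}.

\section{Applications}\label{sec:appl}

\subsection{Convergent splitting distributions}

We first check that Theorem~\ref{thm:crit} contains \cite[Theorem 5]{HM12}, and in doing so we allow for erosion and loss of mass. Limits of this kind also belong to the setting of \cite{BCR}.

We will often use the uniform convergence theorem \cite[Theorem 1.5.2]{BGT} in the following form. If $(a_n)$ is regularly varying with index $\gamma>0$, if $p>0$, and if $v_m/a_m^p\to v\in\R$, then
\begin{equation}\label{eq:unif}
\max_{0\leq m\leq n}\Big|\frac{v_m}{a_n^p}-v\Big(\frac mn\Big)^{\gamma p}\Big|\longrightarrow0 .
\end{equation}
Here and below, $a_0=v_0=0$. For $r\geq0$, we let $N_i(r)$ be the size of the ancestor of $L_i$ at height $r$ in $T_n$, with $N_i(r)=0$ if $r>H^n_{ii}$.

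\begin{proposition}\label{prop:local}
Let $(a_n)$ be regularly varying with index $\gamma>0$, and assume the weak convergence
\begin{equation}\tag{H$^*$}
a_n(1-s_1)\,\bar q_n(\dd\bs)\longrightarrow c\,\delta_{\one}(\dd\bs)+(1-s_1)\,\nu(\dd\bs)
\end{equation}
for a splitting pair $(c,\nu)$. Then $T_n/a_n$ converges in distribution to $\TT_{\gamma,c,\nu}$ for the GHP topology.
\end{proposition}

\begin{proof}
We check \eqref{eq:ident}. Let $\pi$ be a nontrivial partition of $[k]$. The function $f_\pi(\bs)=\rho_\bs(\pi)$ is continuous on $\sd$ \cite[Section 2.3]{Ber06}. As $\bs\to\one$, the ratio $f_\pi(\bs)/(1-s_1)$ tends to the number of $i\leq k$ such that $\epsilon_i$ restricts to $\pi$. So (H$^*$) gives $a_m\bar q_m(f_\pi)\to\kappa(\pi)$.

Given that the highest common ancestor of $L_1,\ldots,L_k$ has size $m\geq2$, the probability that $\Gamma^k_n=\pi$ is $\bar q_m(f_\pi)/\sum_{\pi'}\bar q_m(f_{\pi'})$, where the sum is over nontrivial $\pi'$. This size is at most $M$ with probability at most $M/n$. The first limit in \eqref{eq:ident} follows.

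For the second limit, replace $a_n$ by an equivalent sequence of the form $Cn^\gamma\exp(\int_1^n\eta(u)\dd u/u)$, with $\eta(u)\to0$ \cite[Theorem 1.3.1]{BGT}. Then
\[
|a_m/a_n-(m/n)^\gamma|\leq o(1)\,(1-m/n)\qquad\text{uniformly in }m\leq n .
\]
This follows from the representation when $m\geq n/2$, and from \eqref{eq:unif} when $m<n/2$. Set $\delta_n=a_n-\E[a_{N_1(1)}]$. Since $\sum_is_i(1-s_i)\leq2(1-s_1)$ on $\sd$, we get
\[
\delta_n=a_n\int\Big(1-\sum_is_i^{1+\gamma}\Big)\bar q_n(\dd\bs)+o(1)\longrightarrow\Phi(1+\gamma).
\]
Here we used that $(1-\sum_is_i^{1+\gamma})/(1-s_1)\to1+\gamma$ as $\bs\to\one$. The sequence $(N_1(r),r\geq0)$ is a Markov chain, so a telescoping sum gives $a_n=\E[\sum_{r=0}^{H^n_{11}}\delta_{N_1(r)}]$. The expected number of terms with $N_1(r)\leq M$ is at most $1+\max_{m\leq M}h_m$. Hence $a_n\sim\Phi(1+\gamma)h_n$.
\end{proof}

\begin{proposition}\label{prop:exist}
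For every $\gamma>0$ and every splitting pair, there is a family $q$ that satisfies \textup{(H$^*$)} with $a_n=n^\gamma$.
\end{proposition}

\begin{proof}
We add erosion to the construction of \cite[Proposition 7]{HM12}. Let $j_n=\lceil n^{1-\gamma/2}\rceil$. For large $n$, define $q_n$ as a mixture of three parts:
\begin{itemize}
\item with weight $n^{-\gamma}\ind_{\{1-s_1\geq n^{-\gamma/2}\}}\nu(\dd\bs)$, take the ranked block sizes $\Lambda$ of a $\rho_\bs$-partition of $[n]$;
\item with weight $cn^{1-\gamma}/j_n$, take $(n-j_n,j_n)$;
\item with the remaining weight, take $(n)$.
\end{itemize}
The first two weights have total $O(n^{-\gamma/2})$. The second part contributes $c\delta_\one$ to the limit in (H$^*$). The first contributes $(1-s_1)\nu$ by dominated convergence, because $\Lambda/n\to\bs$ a.s.\ and $\E[1-\Lambda_1/n]\leq1-s_1$.
\end{proof}

\subsection{Trees with a prescribed number of vertices}\label{sec:vertices}

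Now let $(q_n)$ be any laws on partitions of $n$, with $q_1((1))=1$. Consider the tree $T'_n$ in which an individual of size $m+1\geq2$ has children with sizes drawn from $q_m$, while an individual of size $1$ is a leaf. It has $n$ vertices, and we endow it with the uniform measure on them. The samples $L_i$ are then uniform vertices.

\begin{corollary}
Theorems~\ref{thm:class}, \ref{thm:crit} and~\ref{thm:one} hold for $T'_n$. If $(a_n)$ is regularly varying with index $\gamma>0$, if \textup{(H$^*$)} holds, and if $a_n/n\to b\in[0,\infty)$, then $T'_n/a_n$ converges in distribution to $\TT_{\gamma,c+b,\nu}$ for the GHP topology.
\end{corollary}

The case $b=0$ with a conservative pair is \cite[Theorem 6]{HM12}. The borderline case $b>0$, which is excluded there, produces erosion.

\begin{proof}
Following \cite[Section 4.5]{HM12}, attach an extra leaf to each internal vertex. The result is a Markov branching tree with $n$ leaves and splitting laws $q^\circ_{n+1}((\lambda,1))=q_n(\lambda)$, $q^\circ_1(\varnothing)=1$. After rescaling, it is within GHP distance $1/a_n$ of $T'_n/a_n$. Convergence of $T'_n/a_n$ forces $a_n\to\infty$, since its $n$ points are at mutual distances at least $1/a_n$. The operation changes $H^n_{ii}$ by at most $1$, and leaves $H^n_{ij}$ unchanged when $L_i\neq L_j$. So the three theorems transfer. For Theorem~\ref{thm:one}(i), note that if no vertex has three children, then $\Gamma^3_n$ has three blocks only when one sample is the highest common ancestor of the other two. This has probability at most $3/n$.

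For the last claim, write
\[
1-\frac{\lambda_1}{n+1}=\frac n{n+1}\Big(1-\frac{\lambda_1}n\Big)+\frac1{n+1}.
\]
Since $\bar q_n\to\delta_\one$, the family $q^\circ$ satisfies (H$^*$) with the pair $(c+b,\nu)$.
\end{proof}

\subsection{The Brownian tree}

Aldous's Brownian tree, coded by twice the standard Brownian excursion, is a fragmentation tree with $\gamma=1/2$ and a binary conservative pair $(0,\nu_{\mathrm{Br}})$ \cite{Ber02,HM04}. The height of a random point in it has the Rayleigh law \cite{Ald93}. Theorem~\ref{thm:one}(ii) therefore gives the following.

\begin{corollary}
Let $(a_n)$ be regularly varying with index $1/2$. For any Markov branching family, $T_n/a_n$ converges in distribution to the Brownian tree for the GHP topology if and only if
\[
\PP(H^n_{11}>xa_n)\longrightarrow e^{-x^2/2}\qquad\text{for every }x>0 .
\]
\end{corollary}

\subsection{Oscillating splitting distributions}

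Let $q$ be the splitting laws of uniform plane binary trees with $n$ leaves. They satisfy (H) with $a_n=\sqrt n$ and a multiple of $\nu_{\mathrm{Br}}$ \cite{HMPW,HM12}. Take any numbers $w_m\geq1$, and replace each vertex of size $m$ by a path with a geometric number of vertices, of mean $w_m$. The resulting tree $T^w_n$ is Markov branching, with laws $w_m^{-1}q_m+(1-w_m^{-1})\delta_{(m)}$. Set $u_j=4^{-j}\binom{2j}{j}$.

\begin{corollary}
Let $(a_n)$ be regularly varying with index $\gamma>0$. Then $T^w_n/a_n$ has a GHP limit in distribution that is not a.s.\ a point if and only if
\[
\frac{\sqrt n}{a_n}\sum_{m=1}^n w_m\,u_{m-1}u_{n-m}
\]
has a limit in $(0,\infty)$. The limiting tree is then a multiple of $\TT_{\gamma,0,\nu_{\mathrm{Br}}}$.
\end{corollary}

\begin{proof}
Stretching does not change the first splits, so (S) holds with the Brownian limit laws. There are $\binom{2j-2}{j-1}$ plane binary trees with $j$ leaves, one of which is marked. Cutting at an ancestor of $L_1$ shows that, before stretching, $g(n,m)=u_{m-1}u_{n-m}/u_{n-1}$. After stretching, $h_n+1=\sum_mw_mg(n,m)$. Since $u_n\sim(\pi n)^{-1/2}$, the condition in the statement is (M).
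\end{proof}

The weights $u_{m-1}u_{n-m}$ sum to $1$, and they satisfy a local limit theorem toward the arcsine density. So if $(w_m)$ is bounded and has a Ces\`aro limit, then $T^w_n/\sqrt n$ converges to a multiple of the Brownian tree. For $w_m=2+(-1)^m$, hypothesis (H$^*$) fails for every regularly varying sequence. Thus (H) is not necessary, even for a Brownian limit.

\subsection{On the exceptional cases}

The following examples illustrate the restrictions in Theorems~\ref{thm:class} and~\ref{thm:one}. They are not used in the proofs. In each of them $q_1(\varnothing)=1$, the rule is given for large $n$, and any remaining probability goes to $(n)$. The variables $E,E_0,E_1,\ldots$ are independent standard exponentials.

\emph{Dirac limits.} Let $q_n((n-1,1))=2^{-n}$ and $a_n=2^n$. The limit is a segment of length $\sum_j2^{-j}E_j$ with all its mass at the top. It is not a fragmentation tree.

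\emph{Index zero.} Let $a_n=\log n$. A group of size $n$ breaks into singletons with probability $1/a_n$, and otherwise loses $\lceil n/a_n\rceil$ singletons. The limit is the segment $[0,E]$ with the measure $e^{-t}\dd t+e^{-E}\delta_E$.

\emph{Lattice pairs.} Let $a_n=n^\gamma\exp(\eps\sin(2\pi\log_2n))$ with $\eps>0$ small, and let $q_n((\lceil n/2\rceil,\lfloor n/2\rfloor))=1/a_n$. This sequence is increasing and not regularly varying. Still $a_{\lfloor n/2\rfloor}/a_n\to2^{-\gamma}$, and the limit is $\TT_{\gamma,0,\nu}$ with $\nu=\delta_{(1/2,1/2,0,\ldots)}$.

\emph{Nonbinary trees.} Let $j=\lfloor n/4\rfloor$, and complete the following partitions by singletons. The first rule chooses $(2j,j,j)$ with probability $2n^{-\gamma}$. The second chooses each of $(2j,2j)$ and $(j,j,j,j)$ with probability $n^{-\gamma}$. Both give the same transitions to the chain $N_1$. If we use the first rule for even $n$ and the second for odd $n$, then $H^n_{11}/n^\gamma$ converges in law, but (S) fails.

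\section{Preliminaries}\label{sec:prelim}

\subsection{Sampling from a tree}\label{sec:sampling}

In a measured tree, set
\[
Z_i(t)=\mu\big(\{x:\hgt(x\wedge L_i)>t\}\big),\qquad
\Delta^k=\sup_x\,\min_{i\leq k}\big(\hgt(x)-\hgt(x\wedge L_i)\big).
\]
The function $Z_i$ is nonincreasing and right-continuous. By the Glivenko--Cantelli theorem, a.s.\ for all $t$, $Z_i(t)$ is the frequency of the block of $\Pi(t)$ containing $i$. Since $L_i$ lies in the support of $\mu$,
\begin{equation}\label{eq:pos}
Z_i(t)>0\iff H_{ii}>t .
\end{equation}
In particular $H_{ii}=\sup_{j\neq i}H_{ij}$, so $\Pi$ determines the array $H$.

The variable $\Delta^k$ is the largest distance from a point of the tree to the ancestral lines of $L_1,\ldots,L_k$. A tree is spanned if and only if $\Delta^k\to0$. A spanned real tree is the GHP limit of the union of these lines, endowed with the empirical measure of $L_1,\ldots,L_k$. So its law is determined by the law of $H$, or by that of $\Pi$.

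We recall two further facts, also used in \cite[Section 4.4]{HM12}. First, a sequence of random trees with probability measures that is tight for GH is tight for GHP \cite[Lemma 2.3]{EW}. Second, GHP convergence in distribution implies the convergence in distribution of the spaces pointed at the root and at $L_1,\ldots,L_k$ \cite[Proposition 10]{Mie}. Hence it implies that of $H$ and of $\Delta^k$.

Suppose that $a_n\to\infty$, and that $T_n/a_n\to\TT$ for GHP along some sequence of integers. Then $\TT$ is a real tree, since real trees form a closed set. We call $t>0$ \emph{regular} if $\PP(H_{11}=t)=\PP(H_{12}=t)=0$. All but countably many times are regular. For such $t$, and with $r_n=\lfloor ta_n\rfloor+1$, we have along the same sequence
\begin{equation}\label{eq:joint}
\Big(\frac{H^n}{a_n},\ \Pi^n(ta_n),\ \Big(\frac{N_i(r_n)}{n}\Big)_{i\geq1}\Big)
\xrightarrow{\ (d)\ }\big(H,\ \Pi(t),\ (Z_i(t))_{i\geq1}\big).
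\end{equation}
Indeed, $N_i(r_n)/n$ is the value of $Z_i(ta_n)$ in $T_n$. In any tree, $Z_i(t)$ is within $k^{-1/2}$ in $L^2$ of $k^{-1}\sum_{j=i+1}^{i+k}\ind_{\{H_{ij}>t\}}$.

\subsection{The branching property}

The following is immediate from the construction of $T_n$.
\begin{enumerate}
\item[(B)] Fix $r,k\geq1$. Condition on generations $0,\ldots,r$ of $T_n$, with their sizes, and on the ancestors of $L_1,\ldots,L_k$ in these generations. Then the subtrees rooted at height $r$ are independent, a subtree of size $m$ is distributed as $T_m$, and the samples that it contains are independent uniform leaves of it.
\end{enumerate}
The event $\{D^k_n=r-1\}$ is determined by this conditioning. Summing over $r$, we see that (B) also holds at the random height $D^k_n+1$.

\subsection{A height estimate}

The next lemma controls the whole tree by the height of one leaf. It strengthens \cite[Lemma 33]{HM12}, which gives polynomial tails under (H).

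\begin{lemma}\label{lem:height}
Let $\beta>0$, and let $(b_n)$ be such that $b_1\geq1$, the sequence $b_n/n^\beta$ is nondecreasing, and $\PP(H^n_{11}\geq b_n)\leq1/2$ for every $n$. Then there is a constant $C$ such that, for all integers $j,n\geq1$ and all $\eta>0$,
\[
\PP(\hgt(T_n)>Cjb_n)\leq2^{3-j},\qquad \lim_{k\to\infty}\sup_n\PP(\Delta^k_n>\eta b_n)=0,
\]
where $\Delta^k_n$ is the value of $\Delta^k$ in $T_n$. The sequence $(T_n/b_n)$ is tight for GHP, and its limit points are spanned.
\end{lemma}

\begin{proof}
Let $r=\lceil b_n\rceil\leq2b_n$. Since $b_m\leq b_n$ for $m\leq n$, property (B) at heights $r,2r,\ldots$ gives $\PP(H^n_{11}\geq jr)\leq2^{-j}$. The vertices of size larger than $n/2$ form a path from the root. Let $W_n$ be their number. If $W_n>jr$, then $H^n_{11}\geq jr$ with conditional probability at least $1/2$. Therefore
\begin{equation}\label{eq:W}
\PP(W_n>2jb_n)\leq2^{1-j}.
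\end{equation}

Say that a vertex has level $i\geq0$ if its size lies in $(2^{-i-1}n,2^{-i}n]$. Call it an entrance if it is the root or if its parent has a different level. The entrances of level $i$ have disjoint sets of descendants, so there are at most $2^{i+1}$ of them. Consider one of them, with size $m$. Given the generations up to its own, its subtree is a copy of $T_m$. Also $b_m\leq2^{-i\beta}b_n$, and its descendants of level $i$ have size larger than $m/2$.

Apply \eqref{eq:W} to this subtree with $j+2i$ in place of $j$, and sum over all entrances. Outside an event of probability at most $\sum_i2^{i+1}2^{1-j-2i}=2^{3-j}$, every ancestral line has at most $2(j+2i)2^{-i\beta}b_n$ vertices of level $i$, for every $i$. Then, for every $I\geq0$, it has at most $j\eps_Ib_n$ vertices of size at most $2^{-I}n$, where
\[
\eps_I=\sum_{i\geq I}2(1+2i)2^{-i\beta}\xrightarrow[I\to\infty]{}0 .
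\]
Taking $I=0$ gives the first claim.

Among the vertices of size larger than $2^{-I}n$, at most $2^I$ have no child with this property. So with probability at least $1-2^I(1-2^{-I})^k$, every such vertex is an ancestor of one of $L_1,\ldots,L_k$. Consequently
\[
\PP(\Delta^k_n>j\eps_Ib_n)\leq2^{3-j}+2^I(1-2^{-I})^k .
\]
Choosing $j$, then $I$, then $k$ gives the second claim.

If $\Delta^k_n\leq\eta b_n$, then $T_n/b_n$ is covered by at most $k(1+\hgt(T_n)/(\eta b_n))$ balls of radius $2\eta$. Gromov's compactness criterion gives tightness for GH, and hence for GHP. For any limit point, $\PP(\Delta^k>\eta)\leq\sup_n\PP(\Delta^k_n>\eta b_n)\to0$, so it is spanned.
\end{proof}

Suppose that $(H^n_{11}/a_n)$ is tight and that $a_n/n^\beta\to\infty$ for some $\beta>0$. For $K$ large enough, the lemma applies to
\begin{equation}\label{eq:bn}
b_n=K\max_{m\leq n}\,a_m(n/m)^\beta .
\end{equation}
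We have $b_n=Ka_n$ for infinitely many $n$, namely at the records of $a_n/n^\beta$. If $(a_n)$ is regularly varying with index $\gamma>\beta$, then $b_n\sim Ka_n$ by \eqref{eq:unif} applied to the sequence $a_n/n^\beta$.

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

In this section we assume that $T_n/a_n\to\TT$ for GHP, and that $D=H_{11}$ is not a.s.\ zero. The latter holds if $\mu$ is not a.s.\ a Dirac mass. The $n$ leaves of $T_n/a_n$ are at mutual distances at least $1/a_n$, so tightness forces $a_n\to\infty$. With the convention $H^0=0$, this has the following consequence:
\begin{equation}\label{eq:star}
\text{if } a_{m_n}/a_n\to u<\infty,\text{ then } H^{m_n}/a_n\xrightarrow{\ (d)\ }uH .
\end{equation}
Indeed, if $u>0$ then $m_n\to\infty$, and if $u=0$ we use the tightness of $(H^m/a_m,m\geq1)$.

The proof compares the size of the subtree that contains $L_1$ above a given height with its scale. For a regular time $t$, we set
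\[
Z^n=N_1(r_n)/n,\qquad A^n=a_{N_1(r_n)}/a_n .
\]

\subsection{Size and scale of a subtree}

\begin{lemma}\label{lem:scale}
We have $D>0$ a.s. For every regular $t$, the pair $(Z^n,A^n)$ converges in distribution to a pair $(Z,A)$ such that $Z$ has the law of $Z_1(t)$, $A\leq1$, and $\{A>0\}=\{Z>0\}$ a.s.
\end{lemma}

\begin{proof}
There is $\delta>0$ such that $\PP(H^m_{11}>\delta a_m)\geq\delta$ for all large $m$. By (B), for $K\geq1$ and $n$ large, $\delta\,\PP(A^n>K)\leq\PP(H^n_{11}>\delta Ka_n)$. So $(A^n)$ is tight. Let $(Z,A)$ be any limit point of $(Z^n,A^n)$. By (B), \eqref{eq:joint} and \eqref{eq:star},
\begin{equation}\label{eq:prod}
\big(Z_1(t),(D-t)^+\big)\overset{(d)}{=}(Z,AD'),
\end{equation}
where $D'$ is a copy of $D$, independent of $(Z,A)$.

There are infinitely many $n$ with $a_n=\max_{m\leq n}a_m$, and $A^n\leq1$ for these. Let $(Z_*,A_*)$ be a limit point along them. Then $A_*\leq1$ and $\PP(A_*>0)\leq\lim\PP(H^n_{11}>ta_n)=\PP(D>t)$. So \eqref{eq:prod} gives
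\[
\PP(D>t+s)\leq\PP(D>t)\,\PP(D>s),\qquad s\geq0 .
\]
Taking $s=0$ and a regular $t$ with $\PP(D>t)>0$ shows that $D>0$ a.s. Taking a regular $t$ with $\PP(D>t)<1$ shows that $D$ has exponential tails.

We return to an arbitrary limit point. For integers $j,p\geq0$, \eqref{eq:prod} gives
\[
\E[Z^jA^p]\,\E[D^p]=\E\big[Z_1(t)^j((D-t)^+)^p\big],\qquad\text{with }0<\E[D^p]<\infty .
\]
So $(Z,A)$ has the same joint moments as the bounded pair $(Z_*,A_*)$, and hence the same law. The last claim follows from \eqref{eq:pos}, \eqref{eq:prod} and $D'>0$.
\end{proof}

The next lemma is where self-similarity appears. It uses the fact that convergence holds along all integers, which lets us iterate a change of size down to a bounded one. For $\gamma\geq0$, set $\psi_\gamma(z)=z^\gamma$ if $z>0$, and $\psi_\gamma(0)=0$.

\begin{lemma}\label{lem:power}
Assume that $\mu$ is not a.s.\ a Dirac mass. Then $\log a_n/\log n$ has a limit $\gamma\in[0,\infty)$, and $A=\psi_\gamma(Z)$ a.s.\ for every regular $t$.
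\end{lemma}

\begin{proof}
Let $t$ be regular, and let $(x,\alpha)\in(0,1]^2$ belong to the support of $(Z,A)$. By Lemma~\ref{lem:scale}, there are integers $m(n)\leq n$, defined for all $n$, such that
\begin{equation}\label{eq:mn}
m(n)/n\longrightarrow x,\qquad a_{m(n)}/a_n\longrightarrow\alpha .
\end{equation}
Suppose that $x<1$, and put $\gamma'=\log\alpha/\log x\in[0,\infty)$. Given $\eps>0$, there is $n_0$ such that for $n\geq n_0$ we have $1\leq m(n)<n$ and
\[
\Big|\log\frac{a_n}{a_{m(n)}}-\gamma'\log\frac n{m(n)}\Big|\leq\eps\log\frac n{m(n)} .
\]
Sum this along $n,m(n),m(m(n)),\ldots$ until the sequence falls below $n_0$. We get $|\log a_n-\gamma'\log n|\leq\eps\log n+O(1)$. Hence
\begin{equation}\label{eq:exponent}
\frac{\log a_n}{\log n}\longrightarrow\frac{\log\alpha}{\log x}.
\end{equation}
Suppose instead that $x=1$ and $\alpha<1$. For any $K$ and all large $n$, we have $m(n)<n$ and $\log(a_n/a_{m(n)})\geq K\log(n/m(n))$. The same summation gives $\log a_n/\log n\to\infty$.

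There is a regular $t$ with $\PP(0<Z_1(t)<1)>0$. Otherwise, for every regular $t$,
\[
\PP(H_{12}\leq t<H_{11})=\E\big[1-Z_1(t);\,Z_1(t)>0\big]=0 .
\]
This would give $H_{12}=H_{11}$ a.s., and by symmetry $H_{12}=H_{22}$. Then $L_1=L_2$ a.s., and $\mu$ would be a Dirac mass.

For such a $t$, the support of $(Z,A)$ contains a point with $0<x<1$ and $\alpha>0$. So $\log a_n/\log n$ has a finite limit $\gamma\geq0$ by \eqref{eq:exponent}. The two cases above then show that, for every regular $t$, each point of the support in $(0,1]^2$ satisfies $\alpha=x^\gamma$. We conclude because $\{A>0\}=\{Z>0\}$ a.s.
\end{proof}

\subsection{The fragmentation property of the limit}

\begin{proposition}\label{prop:frag}
Let $\gamma\geq0$, and assume that $A=\psi_\gamma(Z)$ a.s.\ for every regular $t$. Then the partition process of $\TT$ is a nonconstant self-similar fragmentation with index $-\gamma$.
\end{proposition}

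\begin{proof}
Let $t$ be regular. By the hypothesis and exchangeability, \eqref{eq:joint} holds jointly with $a_{N_i(r_n)}/a_n\to\psi_\gamma(Z_i(t))$ for all $i$.

Fix a partition $\pi$ of $[k]$ and bounded continuous functions $F$ and $G_B$, for $B\in\pi$. Define
\[
F_t=\ind_{\{\Pi(t)|_{[k]}=\pi\}}\,F\big((H_{ij}\wedge t)_{i,j\leq k},(Z_i(t))_{i\leq k}\big),\qquad
g_B(u)=\E\big[G_B((uH_{ij})_{i,j\in B})\big].
\]
Apply (B) at height $r_n$, and pass to the limit using \eqref{eq:star}. This gives
\begin{equation}\label{eq:fragprop}
\E\Big[F_t\prod_{B\in\pi}G_B\big(((H_{ij}-t)^+)_{i,j\in B}\big)\Big]
=\E\Big[F_t\prod_{B\in\pi}g_B\big(\psi_\gamma(Z_{\min B}(t))\big)\Big].
\end{equation}
The quantities inside both expectations are right-continuous in $t$. For $\gamma=0$ this uses \eqref{eq:pos}. So \eqref{eq:fragprop} holds for every $t\geq0$.

Since $k$ is arbitrary, a monotone class argument gives the following. Given $(\Pi(u),u\leq t)$, the arrays $(H_{ij}-t)_{i,j\in B}$ indexed by the infinite blocks $B$ of $\Pi(t)$ are independent, and are distributed as $(|B|^\gamma H_{ij})_{i,j\in B}$. This is the fragmentation property.

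Taking $t=0$ and $k=2$ gives $\PP(H_{12}>0)=\PP(H_{12}>0)^2$. Also $\PP(H_{12}>0)=\E[Z_1(0)]>0$ by \eqref{eq:pos}. So $H_{12}>0$ a.s., which means that $\Pi(0)$ is trivial. Exchangeability and the c\`adl\`ag property are clear, and the frequencies were discussed in Section~\ref{sec:sampling}. Finally, $\Pi$ is not constant, because $H_{12}<\infty$.
\end{proof}

\subsection{End of the proof}

Part (i) follows from Lemma~\ref{lem:power}, Proposition~\ref{prop:frag} and Bertoin's theorem.

\medskip\noindent\emph{Proof of \textup{(ii)}.} We must rule out massless branches. Choose $\beta\in(0,\gamma)$, so that $a_n/n^\beta\to\infty$, and define $b_n$ by \eqref{eq:bn}. For infinitely many $n$ we have $b_n=Ka_n$, so $\TT/K$ is a limit point of $(T_n/b_n)$. By Lemma~\ref{lem:height}, $\TT$ is spanned. Its partition process has the same law as that of $\TT_{\gamma,c,\nu}$, so the two trees have the same law.

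\medskip\noindent\emph{Proof of \textup{(iii)}.} Suppose that $\gamma=0$. Let $\sigma$ be the first time at which $\Pi$ consists of singletons. It is finite, since $\sigma\leq\hgt(\TT)$. Let $\pi_k$ be the partition of $[k]$ into singletons. The restriction of $\Pi$ to $[k]$ is a Markov chain that jumps from the trivial partition to $\pi_k$ at rate $\kappa(\pi_k)$. Hence
\[
\limsup_{t\to0}\,t^{-1}\PP(\sigma\leq t)\leq\inf_k\kappa(\pi_k)=\nu(\{\zero\}).
\]
Selecting one infinite block at each multiple of $t/m$, we get $\PP(\sigma>t)\geq\PP(\sigma>t/m)^m$. Letting $m\to\infty$ gives $\PP(\sigma>t)\geq\exp(-t\nu(\{\zero\}))$. As $\sigma$ is finite, $\nu(\{\zero\})>0$.

So with positive probability, the jump that separates $1$ from $2$ reduces their whole block to singletons. On this event $H_{11}=H_{22}=H_{12}$, that is, $L_1=L_2$. Thus $\mu$ has an atom with positive probability.

\medskip\noindent\emph{Proof of \textup{(iv)}.} Let $\Sigma$ be the set of $x\in(0,1]$ for which \eqref{eq:mn} holds with $\alpha=x^\gamma$, for some sequence $m(n)$. Composing such sequences shows that $\Sigma$ is stable under products. By Lemmas~\ref{lem:scale} and~\ref{lem:power}, $Z_1(t)\in\Sigma\cup\{0\}$ a.s.\ for every regular $t$. The ratios of elements of $\Sigma$ form a subgroup of $(0,\infty)$.

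If this subgroup is not dense, then $Z_1$ takes its positive values among the powers of some $r\in(0,1)$. Now $Z_1$ is a time change of $e^{-\xi}$, where $\xi$ has drift $c$ and makes a jump $-\log s_i$ at rate $s_i\nu(\dd\bs)$. So $(c,\nu)$ is lattice, which was excluded.

The subgroup is therefore dense. Let $y>0$, and take $x_1,x_2\in\Sigma$ with $x_1/x_2>y$ and associated sequences $m_1,m_2$. Then $m_2(\lfloor yn\rfloor)\leq m_1(n)$ for large $n$. By monotonicity,
\[
\limsup_{n\to\infty}a_{\lfloor yn\rfloor}/a_n\leq(x_1/x_2)^\gamma .
\]
The choice $x_1/x_2<y$ gives the corresponding lower bound. Hence $a_{\lfloor yn\rfloor}/a_n\to y^\gamma$. \qed

\section{Proofs of Theorems~\ref{thm:crit} and~\ref{thm:one}}\label{sec:crit}

From now on, $(a_n)$ is regularly varying with index $\gamma>0$. Each of the conditions (a)--(d) implies that $(H^n_{11}/a_n)$ is tight, and so does the hypothesis of Theorem~\ref{thm:one}. Lemma~\ref{lem:height} then applies with $b_n\sim Ka_n$. It gives the exponential moment bound of Theorem~\ref{thm:crit}. It also shows that $(T_n/a_n)$ is tight for GHP, with spanned limit points.

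The law of a spanned tree is determined by that of its array, so (b) and (c) are equivalent. Clearly (b) implies (a). It remains to prove that (b) implies (d), that (d) implies (c), and that (a) implies (b).

For $k\geq2$, let $X^k_i=N_i(D^k_n+1)/n$ be the relative size of the subtree that contains $L_i$ just after the first split. Its dependence on $n$ is implicit. We will use the bound
\begin{equation}\label{eq:small}
\PP\big(H^n_{12}>D^k_n,\ X^k_1\leq\eps\big)\leq\eps .
\end{equation}
It holds because, on this event, $L_2$ descends from the lowest ancestor of $L_1$ whose size is at most $\eps n$.

\subsection{Necessity}

Assume (b), and call the limit $\TT$. It is spanned and not a.s.\ a point, so $H_{11}$ is not a.s.\ zero. By \eqref{eq:unif}, $A=Z^\gamma$ in Lemma~\ref{lem:scale}. Proposition~\ref{prop:frag} then shows that $\TT$ has the law of $\TT_{\gamma,c,\nu}$ for some splitting pair, and in particular $H_{12}>0$ a.s. Uniform integrability and \eqref{eq:cont} give $h_n/a_n\to1/\Phi(1+\gamma)$.

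The array $((H^n_{ij}-D^k_n)/a_n)_{i,j\leq k}$ converges in distribution, and $\Gamma^k_n$ records which of its off-diagonal entries are positive. We need to know that positive entries do not vanish in the limit. By \eqref{eq:small} and (B),
\[
\PP(0<H^n_{12}-D^k_n\leq\eta a_n)\leq\eps+\max_{\eps n\leq m\leq n}\PP(H^m_{12}\leq\eta a_n).
\]
The upper limit of the right-hand side is at most $\eps+\PP(H_{12}\leq\eta\eps^{-\gamma})$. This tends to $0$ as $\eta\to0$ and then $\eps\to0$. Hence $\Gamma^k_n$ converges in distribution to $\Gamma^k$. This proves (d), together with \eqref{eq:ident}.

\subsection{Two identities}

Define a finite measure $U_n$ on $[0,1]$ by
\[
U_n(f)=\frac1{a_n}\,\E\Big[\sum_{r=1}^{H^n_{11}}f\big(N_1(r)/n\big)\Big].
\]
Given $T_n$ and $L_1$, and for $r\leq H^n_{11}$, the event $\{D^k_n\geq r\}$ has probability $(N_1(r)/n)^{k-1}$. So for every $k\geq1$,
\begin{equation}\label{eq:green}
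\E\Big[\sum_{r=1}^{D^k_n}f\big(N_1(r)/n\big)\Big]=a_n\int x^{k-1}f(x)\,U_n(\dd x).
\end{equation}

\begin{lemma}\label{lem:ident}
Let $\pi$ be a partition of $[k]$.
\begin{enumerate}
\item[(i)] Set $M_n(p)=\E\big[\binom{D^k_n}{p};\,\Gamma^k_n=\pi\big]$. For every integer $p\geq1$,
\[
M_n(p)=a_n\int x^{k-1}M_{nx}(p-1)\,U_n(\dd x).
\]
\item[(ii)] Assume that $\pi$ is nontrivial. Let $z_1,\ldots,z_k\geq0$ be integers and $l=k+\sum_iz_i$. Let $\pi^z$ be a partition of $[l]$ obtained by adding $z_i$ new labels to the block of $i$, for each $i\leq k$. For bounded $f$,
\[
\E\Big[f(D^k_n)\prod_{i\leq k}(X^k_i)^{z_i};\,\Gamma^k_n=\pi\Big]=\E\big[f(D^l_n);\,\Gamma^l_n=\pi^z\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\binom dp=\sum_{r=1}^d\binom{d-r}{p-1}$. By (B), given $D^k_n\geq r$ and $N_1(r)=m$, the pair $(D^k_n-r,\Gamma^k_n)$ is distributed as $(D^k_m,\Gamma^k_m)$. Now use \eqref{eq:green}.

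(ii) The event $\{\Gamma^l_n=\pi^z\}$ occurs exactly when $\Gamma^k_n=\pi$ and each new label $j$ attached to $i$ satisfies $H^n_{ij}>D^k_n$. On this event $D^l_n=D^k_n$. Given $T_n$ and $L_1,\ldots,L_k$, the conditions on the new labels hold with probability $\prod_i(X^k_i)^{z_i}$.
\end{proof}

\subsection{Sufficiency}

Assume (M) and (S), and let $h=\lim h_n/a_n$. We prove (c) in three steps.

\medskip\noindent\emph{Step 1: the measures $U_n$ converge.} By (S) and Lemma~\ref{lem:ident}(ii) with $f=1$, all the moments of $X^k_1$ converge. So $X^k_1$ converges in distribution to some variable $\xi_k$ in $[0,1]$. By (B) at height $D^k_n+1$,
\[
h_n=\E[D^k_n]+\E\big[1+h_{nX^k_1};\,X^k_1>0\big].
\]
Using \eqref{eq:unif}, we get $\E[D^k_n]/a_n\to h(1-\E[\xi_k^\gamma])$ for every $k\geq2$. By \eqref{eq:green}, $\E[D^k_n]/a_n$ is the moment of order $k-1$ of $U_n$. The total mass of $U_n$ is $h_n/a_n$. So $U_n$ converges weakly to a measure $U$ of total mass $h$.

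\medskip\noindent\emph{Step 2: the first split converges jointly with its height and masses.} Fix $k\geq1$ and $\pi$, and use the notation of Lemma~\ref{lem:ident}(i). We claim that
\begin{equation}\label{eq:moments}
\frac{M_n(p)}{a_n^p}\longrightarrow M(0)\prod_{j=0}^{p-1}\int x^{k-1+\gamma j}\,U(\dd x),
\qquad\text{where } M(0)=\lim_{n\to\infty}\PP(\Gamma^k_n=\pi).
\end{equation}
For $p=1$, this follows from the recursion and the fact that $\max_{m\leq n}(m/n)^{k-1}|M_m(0)-M(0)|\to0$. The latter is trivial when $k=1$, since then $M_m(0)=1$. The passage from $p$ to $p+1$ follows from the recursion and \eqref{eq:unif}.

By \eqref{eq:moments}, $\E[(D^k_n/a_n)^p;\Gamma^k_n=\pi]$ converges for every $p$, to a limit that is at most $p!\,h^p$. Such moments determine a measure, so $(D^k_n/a_n,\Gamma^k_n)$ converges in distribution. This holds for all $k$. Lemma~\ref{lem:ident}(ii) then shows that, for $k\geq2$,
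\begin{equation}\label{eq:split}
\big(D^k_n/a_n,\ \Gamma^k_n,\ (X^k_i)_{i\leq k}\big)\quad\text{converges in distribution.}
\end{equation}

\medskip\noindent\emph{Step 3: the arrays converge.} We show by induction on $k$ that $(H^n_{ij}/a_n)_{i,j\leq k}$ converges in distribution. The case $k=1$ is contained in Step 2. The limit there has mean $h>0$, so it is not a.s.\ zero.

Let $k\geq2$, and condition on the triple in \eqref{eq:split}. If $i$ and $j$ lie in different blocks of $\Gamma^k_n$, then $H^n_{ij}=D^k_n$. By (B), the arrays $((H^n_{ij}-D^k_n-1)^+)_{i,j\in B}$, for $B\in\Gamma^k_n$, are independent. Each is distributed as $(H^m_{ij})_{i,j\in B}$ with $m=nX^k_{\min B}$.

Each block has fewer than $k$ elements. If $m/n\to x$, then $a_m/a_n\to x^\gamma$, so by the induction hypothesis $(H^m_{ij}/a_n)_{i,j\in B}$ converges in distribution to $x^\gamma$ times the limiting array. This includes the case $x=0$. Together with \eqref{eq:split}, this completes the induction and proves (c).

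\subsection{Recovering the measure}

Assume (a). Then $\hgt(T_n)/a_n$ converges in distribution to a variable $\zeta$, with $0<\E[\zeta^p]<\infty$ for all $p$. We show that all the GHP limit points of $(T_n/a_n)$ have the same law.

Let $\TT$ be a limit point along some subsequence, and let $t$ be regular for it. Set
\[
Y_i=\sup\{\hgt(x)-t:\ \hgt(x\wedge L_i)>t\},\qquad\text{with }\sup\varnothing=0 .
\]
In any tree, and for $k\geq i$, $Y_i$ is within $\Delta^k$ of $\max_{j\leq k}(H_{jj}-t)\ind_{\{H_{ij}>t\}}$. To see this, given $x$, choose $j\leq k$ that maximizes $\hgt(x\wedge L_j)$. By Lemma~\ref{lem:height}, the convergence \eqref{eq:joint} therefore holds jointly with that of the variables $Y_i$ computed in $T_n/a_n$.

Since $\TT$ is spanned, the components of $\{x:\hgt(x)>t\}$ correspond to the infinite blocks $B$ of $\Pi(t)$. Let $Y_B$ be their heights above $t$. We pass to the limit in (B), using that $\hgt(T_m)/a_n$ converges in distribution to $x^\gamma\zeta$ when $m/n\to x$. Given $\Pi(t)$, the $Y_B$ are thus independent and distributed as $|B|^\gamma\zeta$. So for integers $p_1,\ldots,p_b>1/\gamma$,
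\[
\E\Big[\sum_{B_1,\ldots,B_b}\ \prod_{j=1}^bY_{B_j}^{p_j}\Big]
=\prod_{j=1}^b\E[\zeta^{p_j}]\cdot\E\Big[\sum_{B_1,\ldots,B_b}\ \prod_{j=1}^b|B_j|^{\gamma p_j}\Big],
\]
where the sums are over pairwise distinct infinite blocks.

The left-hand side depends only on the law of the unmeasured tree, which is fixed by (a). The sums on the right, together with the constants, span the algebra generated by the functions $\bs\mapsto\sum_is_i^{\gamma p}$ for integers $p>1/\gamma$. These functions are continuous and separate the points of $\sd$. So the law of the ranked frequencies of $\Pi(t)$ is determined. By Kingman's theorem, so is the law $P_t$ of $\Pi(t)$. Any two limit points therefore have the same $P_t$ at their common regular times, and at all times by right-continuity.

In particular the law of $H_{12}$ is the same for all limit points. Let $J$ be its set of atoms. By tightness, $\Pi^m(s_ma_m)$ converges in distribution to $P_s$ whenever $m\to\infty$ along the full sequence and $s_m\to s\notin J$.

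Now let $t$ be regular for $\TT$. Let $s>0$ be such that $t+s\notin J$ and $\PP(Z_1(t)>0,\ sZ_1(t)^{-\gamma}\in J)=0$. This excludes only countably many $s$. Passing to the limit in (B) once more, we find that given $(\Pi(u),u\leq t)$, the partition $\Pi(t+s)$ is obtained by splitting each infinite block $B$ of $\Pi(t)$ independently according to $P_{s|B|^{-\gamma}}$.

Hence two limit points give the same law to $(\Pi(t_1),\ldots,\Pi(t_j))$ whenever $t_1<\cdots<t_j$ are chosen successively outside countable sets. By right-continuity, their partition processes have the same law. As they are spanned, the two trees have the same law. This proves (b), and completes the proof of Theorem~\ref{thm:crit}. \qed

\subsection{Proof of Theorem~\ref{thm:one}}

By Lemma~\ref{lem:height}, all the moments of $H^n_{11}/a_n$ converge, and in particular (M) holds. We show that the law of $D$ determines the limiting law of each single block of $\Gamma^l_n$.

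Take $k=1$ in Lemma~\ref{lem:ident}(i). Then $M_n(p)/a_n^p\to M(p):=\E[D^p]/p!\in(0,\infty)$. The recursion and \eqref{eq:unif} give
\[
\int x^{\gamma p}\,U_n(\dd x)\longrightarrow\frac{M(p+1)}{M(p)},\qquad p=0,1,2,\ldots
\]
So $U_n$ converges weakly to a measure $U$ that depends only on $\gamma$ and the law of $D$. It is not concentrated at $0$, so $\hat U(y):=\int x^yU(\dd x)$ is positive for every $y\geq0$. Define $\hat U_n$ in the same way.

Let $2\leq k\leq l$ and $y\geq0$. In \eqref{eq:green} with $f(x)=x^y$, split the sum at $r=D^l_n$ and apply (B) at height $D^l_n+1$. With $X=X^l_1$, we get
\[
a_n\hat U_n(k-1+y)=a_n\hat U_n(l-1+y)+\E\Big[X^y\big(1+a_{nX}\hat U_{nX}(k-1+y)\big);\,D^k_n>D^l_n\Big].
\]
Dividing by $a_n$ and using \eqref{eq:unif},
\[
\E\big[X^{\gamma+y};\,D^k_n>D^l_n\big]\longrightarrow1-\frac{\hat U(l-1+y)}{\hat U(k-1+y)} .
\]
Hence the measures $x^\gamma\,\PP(X\in\dd x,\,D^k_n>D^l_n)$ converge weakly on $[0,1]$. By \eqref{eq:small}, integrating the continuous function $(x\vee\eps)^{-\gamma}$ against them gives $\PP(D^k_n>D^l_n)$ up to an error at most $\eps$. So $\PP(D^k_n>D^l_n)$ converges.

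This is the probability that a given set of $k$ labels is contained in one block of $\Gamma^l_n$. By inclusion--exclusion, for every $B\subset[l]$ with at least two elements,
\begin{equation}\label{eq:block}
\PP(B\text{ is a block of }\Gamma^l_n)\ \text{ has a limit that depends only on $\gamma$ and the law of $D$.}
\end{equation}
The same is then true of
\[
\theta_n:=\PP(\Gamma^3_n\text{ has three blocks})=1-3\,\PP(D^2_n>D^3_n).
\]

Suppose that $\theta_n\to0$. This is the case when no vertex has three children, since then $\theta_n=n^{-2}$. The probability that $\Gamma^l_n$ has at least three blocks is at most $\binom l3\theta_n$. For $l\geq3$, a partition of $[l]$ into two blocks is determined by one of its blocks with at least two elements. So \eqref{eq:block} shows that (S) holds, with limits that depend only on $\gamma$ and the law of $D$.

By Theorem~\ref{thm:crit}, $T_n/a_n$ converges to a tree $\TT_{\gamma,c,\nu}$, whose pair depends only on $\gamma$ and the law of $D$. By \eqref{eq:ident}, $\kappa$ gives no mass to the partition of $[3]$ into singletons, which is equivalent to $(c,\nu)$ being binary. This proves (i).

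For (ii), Propositions~\ref{prop:local} and~\ref{prop:exist} provide a second Markov branching family that converges to $\TT_{\gamma,c,\nu}$. It has the same index $\gamma$ and the same limiting leaf height $D$. For this family $\theta_n\to0$, by \eqref{eq:ident} and because the pair is binary. The limit of $\theta_n$ depends only on $\gamma$ and the law of $D$, so $\theta_n\to0$ for the original family as well. By the previous paragraph, the two families have the same scaling limit. \qed

\end{document}
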